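\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\centerline{{\large\bf The exact growth condition for convergence in variation}}

\centerline{{\large\bf of solutions of nonlinear Fokker--Planck--Kolmogorov equations}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}
We consider nonlinear Fokker--Planck--Kolmogorov equations with a Lyapunov function $V$
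and a drift that is Lipschitz in the solution, in the total variation norm with weight $V^\gamma$,
with constant $\varepsilon G(V(x))$. For $0<\gamma\le 1$ we find all nondecreasing functions $G$
for which smallness of $\varepsilon$ guarantees exponential convergence to a unique stationary solution.
For $G(v)=v^\beta$ this is the case precisely when $\beta+\gamma<1$, or $\beta+\gamma=1$ and $1/2\le\gamma<1$.
The growth of the drift itself is not restricted. For every other $G$ we construct,
in each dimension $d\ge2$, equations with two stationary solutions and arbitrarily small~$\varepsilon$.

\vskip .1in

\section{Introduction}

This paper is concerned with the behaviour as $t\to\infty$ of probability solutions to the Cauchy problem
\begin{equation}\label{eq}
\partial_t\mu_t=L_{\mu_t}^{*}\mu_t,\quad \mu_0=\nu,
\end{equation}
where
$$
L_\mu\varphi(x)={\rm trace}\,(A(x)D^2\varphi(x))+\langle b(x,\mu),\nabla\varphi(x)\rangle .
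$$
A solution is a Borel family $\{\mu_t\}_{t\ge0}$ of probability measures on $\R^d$ such that
the mapping $(t,x)\mapsto b(x,\mu_t)$ is Borel and bounded on bounded sets and
\begin{equation}\label{int}
\int\varphi\,d\mu_t-\int\varphi\,d\nu=\int_0^t\int L_{\mu_s}\varphi\,d\mu_s\,ds,
\quad t\ge0,\ \varphi\in C_0^\infty(\R^d).
\end{equation}
A solution that does not depend on $t$ is called stationary.
For the general theory see \cite{book} and the survey~\cite{BS}.

Let $V$ be a Lyapunov function, $W=V^\gamma$ and $\|\sigma\|_W=\int W\,d|\sigma|$.
Bogachev, R\"ockner and Shaposhnikov \cite[Theorem~3.1]{BRS} proved that $\|\mu_t-\mu\|_W$ decays
exponentially for small $\varepsilon$ if $\gamma\le1/2$ and, on suitable classes of measures,
$$
|b(x,\sigma)|\le CV(x)^{\frac12-\gamma},\quad
|b(x,\sigma)-b(x,\sigma')|\le \varepsilon CV(x)^{\frac12-\gamma}\|\sigma-\sigma'\|_W .
$$
In that theorem the stationary solution $\mu$ is assumed to exist, and the bound on $\varepsilon$
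depends on $\mu$ and~$\nu$.

We remove the first of these two inequalities and determine how far the second can be relaxed.
Replace $V^{1/2-\gamma}$ by $G(V)$, where $G\colon[1,+\infty)\to(0,+\infty)$ is nondecreasing.
We say that {\it condition} (G) holds if $\gamma<1$ and
\begin{equation}\tag{G}
\begin{aligned}
&\sup_{v\ge1}\frac{G(v)}{v^{1-\gamma}}<\infty &&\hbox{in case } \gamma\ge 1/2,\\
&\int_1^{\infty}\Bigl(\frac{G(v)}{v^{1-\gamma}}\Bigr)^{\frac{2}{1-2\gamma}}\,\frac{dv}{v}<\infty
&&\hbox{in case } \gamma<1/2 .
\end{aligned}
\end{equation}
Our main result is that, for $0<\gamma\le1$, {\it the convergence theorem is true if and only if} (G) {\it holds}.
Under (G), Theorem~\ref{th1} gives a unique stationary solution $\mu$ and the estimate
$$
\|\mu_t-\mu\|_W\le Me^{-\lambda t}\|\nu-\mu\|_W ,
$$
where $M$, $\lambda$ and the bound on $\varepsilon$ depend neither on $\mu$ nor on $\nu$.
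Only $W$, and not $V$, has to be $\nu$-integrable.
Theorem~\ref{th2} is the version with constants depending on moments, and it contains the theorem of~\cite{BRS}.
If (G) fails, then Theorem~\ref{th3} provides a fixed function $V$ and equations with
two stationary solutions for every $\varepsilon>0$.

Thus for $G(v)=v^\beta$, $\beta\ge0$, the range $\beta+\gamma\le1/2$ of \cite{BRS} is enlarged to
$$
\beta+\gamma<1\qquad\hbox{or}\qquad \beta+\gamma=1,\quad 1/2\le\gamma<1,
$$
and no further point can be added. The natural guess that $G(V)W\le V$ is always enough is wrong:
for $\gamma<1/2$ the function $v^{1-\gamma}(1+\log v)^{-s}$ is admissible only if $s>1/2-\gamma$.
The threshold $\beta+\gamma=1$ can be seen in the following example.

\begin{example}\label{ex1}\rm
Let $d=1$, $A=1$, $p\ge0$, $0<q<1/2$, $W(x)=e^{qx^2}$. Let $\pi$ be the standard Gaussian measure and
$$
b(x,\mu)=-x-\varepsilon\,{\rm sign}(x)\,e^{px^2}\min\{1,\|\mu-\pi\|_W\}.
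$$
Then $\pi$ is stationary. If $p+q<1/2$, Theorem~\ref{th1} applies with $V=e^{\kappa x^2}$, where $p+q<\kappa<1/2$,
and for small $\varepsilon$ all solutions converge to $\pi$ exponentially.
With the same Lyapunov functions, \cite{BRS} requires $p+q<1/4$.

Let now $p+q\ge1/2$. Set $H(x)=\int_0^{|x|}e^{py^2}dy$ and let $\pi_\theta$ be the probability measure proportional to
$e^{-\theta H}\pi$. It is stationary if $\theta=\varepsilon\min\{1,\|\pi_\theta-\pi\|_W\}$.
Since $\int WH\,d\pi=\infty$, Lemma~\ref{lem4} below shows that $\|\pi_\theta-\pi\|_W/\theta\to\infty$ as $\theta\to0+$.
By continuity, the equation for $\theta$ has a root in $(0,\varepsilon]$.
So there is a second stationary solution for every $\varepsilon>0$.
\end{example}

Convergence for weak nonlinearities was studied before \cite{BRS} by Butkovsky \cite{But} and by
Eberle, Guillin and Zimmer~\cite{EGZ}. Later work treats diffusion matrices depending on the solution \cite{BRS2},
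nonlinearities of local type \cite{BSS}, and singular drifts and kernels (Wang \cite{Wang}, Huang and Wang~\cite{HW}).
Hua, Wang and Xie \cite{HWX} derive convergence from the smallness of a kernel that is built from
derivative estimates for the semigroup frozen at a stationary solution.
To our knowledge, neither the sufficiency of (G) nor its necessity has appeared before.
On the other hand, local singularities and diffusion matrices depending on the solution are not considered here.

As in \cite{BRS}, we combine the Harris theorem, in the form due to Hairer and Mattingly \cite{HM},
with a finite time estimate for two linear equations with different drifts.
Weighted estimates of this kind were obtained in \cite{BRS16} and, by Girsanov's theorem, by Mehri and Stannat~\cite{MS}.
Contraction in weighted variation for linear equations with time-dependent coefficients is studied in~\cite{BKRS}.
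The new ingredient in the positive part is Lemma~\ref{lem1}.
We join the two drifts by a segment, along which the Lyapunov inequality is preserved,
and differentiate by the likelihood ratio formula (see, e.g., \cite{FLLLT}).
Then we split the trajectory according to the level of~$V$.
In the counterexamples we use the familiar device of comparing stationary measures through a Poisson equation,
but we prescribe the solution of this equation and adjust the drift to it.

Two borderline questions are left open. For $\gamma<1/2$ our counterexample needs $d\ge2$,
and we do not know whether (G) is necessary on the real line.
For $\gamma=0$, a case not considered in \cite{BRS}, our answer is exact only for power functions $G$ (Remark~\ref{rem2}).

In what follows $A(x)$ is symmetric, positive definite and continuous in $x$; no global bounds on it are imposed.
The function $V\in C^2(\R^d)$ satisfies $V\ge1$ and $V(x)\to+\infty$ as $|x|\to\infty$.
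We write $\mu(f)=\int f\,d\mu$, denote by $\cP_W$ the set of probability measures with $\mu(W)<\infty$
(similarly $\cP_V$), and set
$$
\cM_a=\{\mu\in\cP_V\colon \mu(V)\le a\}.
$$
The sets $\cP_W$ and $\cM_a$ are complete with respect to $\|\cdot\|_W$.
The letters $C$ and $c$ stand for positive constants that may change from line to line.

Section~2 contains the facts on linear equations that we need and ends with our conditions on the drift.
The convergence theorems are proved in Section~3, and the necessity of (G) in Section~4.
Section~5 deals with existence of solutions to~(\ref{eq}).

\section{Linear equations with a common Lyapunov function}

Fix $K>0$, $\Lambda>0$ and a locally bounded function $N$ on $\R^d$, and set $a_0=K/\Lambda$.
Let $\cD$ be the class of Borel vector fields $e(t,x)$ on $[0,+\infty)\times\R^d$ such that
$$
|e(t,x)|\le N(x),\qquad L^e_tV:={\rm trace}\,(AD^2V)+\langle e(t,\cdot),\nabla V\rangle\le K-\Lambda V.
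$$
This class is convex, and we assume that it is not empty.
If $x_0$ is a minimum point of $V$, then $L_t^eV(x_0)\ge0$, so $V(x_0)\le a_0$.

Let $e\in\cD$. Since $A$ is continuous and nondegenerate, $e$ is locally bounded and $V$ excludes explosion,
the martingale problem for $L^e_t$ is well posed, as is the problem stopped on leaving a ball
\cite[Chapters 7 and 10]{SV}. Denote the resulting Markov process by $X$ and its transition kernels by $P^e_{s,t}$.
If $X_s$ has law $\xi$, then It\^o's formula and the maximal inequality for nonnegative supermartingales give
\begin{equation}\label{mom}
\E V(X_t)\le e^{-\Lambda(t-s)}\xi(V)+a_0\bigl(1-e^{-\Lambda(t-s)}\bigr),
\end{equation}
\begin{equation}\label{max}
\PP\Bigl(\sup_{s\le t\le s+1}V(X_t)\ge R\Bigr)\le \frac{\xi(V)+K}{R}.
\end{equation}
In particular, the kernels preserve $\cM_a$ for $a\ge a_0$. By Jensen's inequality,
\begin{equation}\label{momW}
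P^e_{s,t}W\le e^{-\gamma\Lambda(t-s)}W+a_0^\gamma .
\end{equation}

\begin{proposition}\label{pr1}
For $e\in\cD$ and any probability measure $\nu$, the family $\nu P^e_{0,t}$ is the only probability solution
to the problem $\partial_t\mu_t=(L^e_t)^*\mu_t$, $\mu_0=\nu$.
\end{proposition}

\begin{proof}
This family is a solution by It\^o's formula. Let $\{\mu_t\}$ be any probability solution.
It is weakly continuous by the integral identity. We reduce the problem to bounded coefficients.
Take $\chi_k\in C_0^\infty(\R^d)$ with $\chi_k\ge0$ and $\chi_k(x)=1$ for $|x|\le k$, and set
$\Phi_k(x)=\chi_k(x)(1,x)\in\R^{d+1}$. Choose $\epsilon_k>0$ with
$$
\sum_k\epsilon_k\Bigl(\|\Phi_k\|_{C^2}+\sup_x|D\Phi_kA^{1/2}|+\sup_{t,x}|L^e_t\Phi_k|\Bigr)<\infty .
$$
Then $\Phi=\sum_k\epsilon_k\Phi_k$ has the form $\chi(x)(1,x)$ with $\chi>0$.
It tends to zero at infinity and has the inverse $(y_0,y')\mapsto y'/y_0$.
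For $\varphi\in C_0^\infty(\R^{d+1})$ we use the test functions
$\varphi(\sum_{k\le n}\epsilon_k\Phi_k)-\varphi(0)$ and let $n\to\infty$.
We find that the measures $\mu_t\circ\Phi^{-1}$ solve the equation on $\R^{d+1}$ whose coefficients are
$D\Phi A D\Phi^*$ and $L^e_t\Phi$ at the point $\Phi(x)$ and zero outside $\Phi(\R^d)$.

These coefficients are bounded and Borel. By the superposition principle \cite{Fig}, \cite[Theorem~2.5]{Tre},
on every finite interval the measures $\mu_t\circ\Phi^{-1}$ are the one-dimensional distributions of a continuous
solution $Y$ to the corresponding martingale problem. Its paths lie in the closed set $\Phi(\R^d)\cup\{0\}$.
Every $\varphi\in C_0^\infty(\R^d)$ has the form $\widetilde\varphi\circ\Phi$ with
$\widetilde\varphi\in C_0^\infty(\{y_0>0\})$. Hence $\Phi^{-1}(Y)$ solves the martingale problem for $L^e_t$
until $Y$ hits the origin, that is, until explosion. There is no explosion, so $\mu_t=\nu P^e_{0,t}$.
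\end{proof}

\begin{proposition}\label{pr2}
Let $0<\gamma\le1$. There exist $M_1,\lambda_1>0$, depending only on $A$, $V$, $K$, $\Lambda$, $N$ and $\gamma$, such that
for all $e\in\cD$, $\xi,\xi'\in\cP_W$ and $t\ge s$
$$
\|\xi P^e_{s,t}-\xi'P^e_{s,t}\|_W\le M_1e^{-\lambda_1(t-s)}\|\xi-\xi'\|_W .
$$
If $e$ does not depend on $t$, then there is exactly one invariant probability measure, and it belongs to $\cM_{a_0}$.
\end{proposition}

\begin{proof}
We use \cite[Theorem~1.3]{HM}. Suppose that a Markov kernel $P$ satisfies $PW\le\vartheta W+K'$ with $\vartheta<1$, and that
$P(x,\cdot)\ge\kappa m$ on $\{W\le R\}$, where $R>2K'/(1-\vartheta)$, $\kappa>0$ and $m$ is a probability measure.
Then $P$ is a strict contraction on $\cP_W$ for the norm $\|\cdot\|_{1+\beta W}$.
The number $\beta>0$ and the contraction factor depend only on $\vartheta$, $K'$, $R$ and~$\kappa$.

For $P=P^e_{s,s+1}$ the first hypothesis is (\ref{momW}). Fix an admissible $R$.
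Let $D$ be an open ball containing the sets $\{W\le R\}$ and $\{V\le2(a_0+K)\}$, and let $\zeta$ be the exit time from $D$.
For nonnegative $f\in C_0^\infty(D)$ put
$$
u(t,x)=\E_{t,x}\bigl[f(X_{s+1})1_{\{\zeta>s+1\}}\bigr].
$$
The Dirichlet problem for $\partial_tu+L_t^eu=0$ in $(s,s+1)\times D$ with terminal value $f$ has a solution
in the Sobolev class $W^{2,1}_p$ for every $p\in(1,\infty)$ \cite[Chapter~IV, \S9]{LSU}.
By It\^o's formula for Sobolev functions \cite[\S2.10]{Kr} this solution is $u$.
The Krylov--Safonov Harnack inequality \cite{KS} gives
$$
u(s,x)\ge\kappa_0\,u(s+1/2,x_0)\quad\hbox{if } W(x)\le R .
$$
Here $\kappa_0>0$ depends only on the sets involved, on the ellipticity bounds of $A$ in $D$ and on $\sup_DN$.
By (\ref{max}), the measure $f\mapsto u(s+1/2,x_0)$ has mass at least $1/2$.
So the second hypothesis holds with $\kappa=\kappa_0/2$ for all $s$ and~$e$.
Composing the contractions, and using (\ref{momW}) on the remaining interval of length less than one,
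we obtain the estimate.

If $e$ does not depend on $t$, the estimate gives a unique invariant measure in $\cP_W$.
For any invariant probability measure $\pi$ we have
$\pi(V\wedge n)\le\pi((P^e_{0,t}V)\wedge n)$. Letting $t\to\infty$ and then $n\to\infty$,
we get $\pi(V)\le a_0$ from~(\ref{mom}).
\end{proof}

We can now state the conditions on the nonlinear drift. They refer to a set $\cC\subset\cP_W$ that is closed
with respect to $\|\cdot\|_W$. This may be all of $\cP_W$, or a set determined by moment bounds and conserved quantities.
For all $\mu,\sigma\in\cC$ the field $b(\cdot,\mu)$ is Borel and, for all $x\in\R^d$,

\vskip .05in
${\bf (A_1)}$ \quad $L_\mu V(x)\le K-\Lambda V(x)$,

\vskip .05in
${\bf (A_2)}$ \quad $|b(x,\mu)|\le N(x)$,

\vskip .05in
${\bf (A_3)}$ \quad $|A(x)^{-1/2}(b(x,\mu)-b(x,\sigma))|\le\varepsilon\, G(V(x))\,\|\mu-\sigma\|_W$.

\vskip .05in
\noindent
Since $N$ is an arbitrary locally bounded function, ${\rm(A_2)}$ puts no restriction on growth.
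We call $A$, $V$, $K$, $\Lambda$, $N$, $G$, $\gamma$ the {\it data}.
A solution {\it in} $\cC$ is a solution with $\mu_t\in\cC$ for all $t\ge0$.

We also set $g_k=G(e^k)e^{-k(1-\gamma)}$ for $k\ge0$. If $e^k\le v\le e^{k+1}$, then
$e^{-1}g_k\le G(v)v^{\gamma-1}\le eg_{k+1}$. Hence for $\gamma<1$ condition (G) means that
\begin{equation}\label{seq}
(g_k)\in \ell^r,\quad\hbox{where}\quad 1/r=\max\{1/2-\gamma,\,0\}.
\end{equation}

\section{Convergence to the stationary solution}

\begin{theorem}\label{th1}
Let $0<\gamma<1$ and let {\rm (G)} hold. There exist positive numbers $\varepsilon_0$, $\lambda$, $M$,
depending only on the data, with the following property.
Suppose that ${\rm(A_1)}$--${\rm(A_3)}$ hold on $\cC$ with $\varepsilon\le\varepsilon_0$
and that the equation has at least one solution in $\cC$.
Then $\cC$ contains exactly one stationary solution $\mu$. It satisfies $\mu(V)\le K/\Lambda$,
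and for every solution $\{\mu_t\}$ in $\cC$
$$
\|\mu_t-\mu\|_W\le Me^{-\lambda t}\|\mu_0-\mu\|_W\quad\forall\,t\ge0 .
$$
\end{theorem}

The existence of one solution in $\cC$ is clearly necessary for the conclusion.
By Proposition~\ref{pr3} it is automatic if $\cC\supset\cM_{K/\Lambda}$ and $b$ is jointly Borel.

\begin{example}\rm
Let $A=I$ and $b(x,\mu)=b_0(x)+\varepsilon\int k(x,y)\,\mu(dy)$, where $b_0$ and $k$ are Borel,
$b_0$ is locally bounded and, with $c_i>0$, $m\ge0$ and $l>0$,
$$
\langle b_0(x),x\rangle\le c_1-c_2|x|^2,\quad \langle k(x,y),x\rangle\le c_3(1+|x|^2),
$$
$$
|k(x,y)|\le c_4(1+|x|)^m(1+|y|)^l .
$$
Take $p>m+l$, $V=(1+|x|^2)^{p/2}$, $\gamma=l/p$ and $G(v)=Cv^{m/p}$. Then (G) holds.
For $\varepsilon\le c_2/(2c_3)$ condition ${\rm(A_1)}$ holds for all $\mu\in\cP_W$, and
${\rm(A_2)}$, ${\rm(A_3)}$ hold on $\cC=\{\mu\colon\mu(W)\le a_0^\gamma+1\}\supset\cM_{a_0}$.
By (\ref{momW}), every solution with $\nu\in\cP_W$ stays in $\cC$ after a finite time.
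Thus, for small $\varepsilon$, every solution whose initial value has a finite moment of order $l$
converges exponentially in variation with weight $(1+|x|)^l$.
In \cite[Example~3.4]{BRS}, where $l=m$, a moment of order $2m+1$ and the bound $|b_0(x)|\le C(1+|x|)^m$ are assumed.
\end{example}

In the next theorem the constants may depend on moments, as they do in~\cite{BRS}.
We consider here only solutions for which $t\mapsto\mu_t(V)$ is locally bounded.

\begin{theorem}\label{th2}
Let $0<\gamma<1$ and let {\rm (G)} hold. Let $C_0>0$, $\delta\in[0,1]$, and let
$\cC\subset\cP_V$ be closed in $\cP_V$ with respect to $\|\cdot\|_W$.
Suppose that for every $\alpha\ge1$ conditions ${\rm(A_1)}$--${\rm(A_3)}$ hold on $\cC_\alpha=\cC\cap\cM_\alpha$
with $K$, $N$, $\varepsilon$ replaced by
$$
(1-\delta)C_0+\Lambda\delta\alpha,\qquad N_\alpha,\qquad \varepsilon\kappa_\alpha ,
$$
where $N_\alpha$ is a locally bounded function and $\kappa_\alpha$ is a positive number.

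\, {\rm (i)} \, Let $\delta<1$ and set $a=1+C_0/\Lambda$. There exist $\varepsilon_0,\lambda,M>0$, depending only on
$A$, $V$, $G$, $\gamma$, $C_0$, $\Lambda$, $\delta$, $N_a$, $\kappa_a$, with the following property.
If $\varepsilon\le\varepsilon_0$ and there is a solution in $\cC$, then $\cC$ contains exactly one stationary solution $\mu$,
and every solution in $\cC$ satisfies
$$
\|\mu_t-\mu\|_W\le M\mu_0(V)e^{-\lambda t}\quad\forall\,t\ge0 .
$$

\, {\rm (ii)} \, Let $\delta=1$ and $a\ge1$. Then every solution in $\cC$ with $\mu_0\in\cC_a$ stays in $\cC_a$,
and Theorem~{\rm\ref{th1}} applies to $\cC_a$ with constants depending on~$a$.
\end{theorem}

\begin{remark}\rm
To recover \cite[Theorem~3.1]{BRS}, take $G(v)=v^{1/2-\gamma}$.
Let $\cC$ consist of the measures in $\cP_V$ that agree with $\nu$ on the class $I_0^W$ of that paper and vanish
on its class $I_+^W$. The functions in both classes are $O(W)$, so $\cC$ is closed.
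By \cite[Propositions 2.1 and 2.4]{BRS}, the solution starting from $\nu$ and the given stationary solution lie in~$\cC$.
Conditions ${\rm(H_1)}$--${\rm(H_3)}$ of \cite{BRS} imply the hypotheses of Theorem~\ref{th2}.
If $\delta=1$, we take $a=\max\{\nu(V),\mu(V)\}$.
\end{remark}

The proof has three steps. We compare two linear equations on a time interval of length at most one.
We extend the comparison to all times by Proposition~\ref{pr2}.
Finally, we apply it to the drifts generated by two solutions of the nonlinear equation.
Condition (G) enters only in the first step.

\begin{lemma}\label{lem1}
Let $0<\gamma<1$ and let {\rm (G)} hold. There is a number $M_2$, depending only on the data, with the following property.
If $e_0,e_1\in\cD$, $0\le t-s\le1$ and
$$
|A^{-1/2}(e_1-e_0)|\le\Delta\cdot G(V)\quad\hbox{on } [s,t]\times\R^d
$$
with a number $\Delta$, then for all $a\ge a_0$ and $\xi\in\cM_a$
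$$
\|\xi P^{e_1}_{s,t}-\xi P^{e_0}_{s,t}\|_W\le M_2\,a\,\Delta\sqrt{t-s}.
$$
\end{lemma}

\begin{proof}
We may assume that the interval is $[0,T]$ with $T\le1$. For $\theta\in[0,1]$ the field
$e_\theta=e_0+\theta(e_1-e_0)$ belongs to $\cD$. Let $\PP_\theta$ be the law of the diffusion with drift $e_\theta$
and initial distribution $\xi$. Under $\PP_\theta$ we have $dX_t=e_\theta\,dt+\sqrt{2A}\,dB^\theta_t$
with a Wiener process $B^\theta$, and $\E_\theta V(X_t)\le a$ by~(\ref{mom}).

Let $\zeta_n$ be the exit time from the ball of radius $n$. Set $h=(2A)^{-1/2}(e_1-e_0)$ and
$$
J=\int_0^{T\wedge\zeta_n}|h(t,X_t)|^2\,dt,\qquad
I_\theta=\int_0^{T\wedge\zeta_n}\langle h(t,X_t),dB_t^\theta\rangle=I_0-\theta J .
$$
The variable $J$ is bounded. By Girsanov's theorem, on the $\sigma$-field of events prior to $T\wedge\zeta_n$
the measure $\PP_\theta$ has density $\exp(\theta I_0-\theta^2J/2)$ with respect to $\PP_0$.
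Let $f$ be a bounded Borel function with $|f|\le W$, and let $F=f(X_T)1_{\{\zeta_n>T\}}$.
Differentiating the density, we obtain
$$
\frac{d}{d\theta}\E_\theta F=\E_\theta[FI_\theta].
$$
Put $q=1/(1-\gamma)$ and $Y=\int_0^TG(V(X_t))^2\,dt$.
The H\"older and Burkholder--Davis--Gundy inequalities give
\begin{equation}\label{der}
\Bigl|\frac{d}{d\theta}\E_\theta F\Bigr|\le\bigl(\E_\theta V(X_T)\bigr)^\gamma\bigl(\E_\theta|I_\theta|^q\bigr)^{1/q}
\le Ca^\gamma\Delta\bigl(\E_\theta Y^{q/2}\bigr)^{1/q}.
\end{equation}
We claim that
\begin{equation}\label{Y}
\E_\theta Y^{q/2}\le CaT^{q/2}.
\end{equation}

If $\gamma\ge1/2$, then $q\ge2$ and $G(V)^q\le CV$. By Jensen's inequality
$Y^{q/2}\le CT^{q/2-1}\int_0^TV(X_t)\,dt$, and (\ref{Y}) follows.

If $\gamma<1/2$, then $q<2$. Let $\Theta_k$ be the Lebesgue measure of the set of $t\in[0,T]$ for which
$e^k\le V(X_t)<e^{k+1}$. By (\ref{mom}) and (\ref{max}),
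$$
\sum_{k\ge0}e^k\,\E_\theta\Theta_k\le aT,\qquad \PP_\theta(\Theta_k>0)\le(1+\Lambda)ae^{-k}.
$$
Hence, by H\"older's inequality,
$$
\E_\theta\Theta_k^{q/2}\le\PP_\theta(\Theta_k>0)^{1-q/2}(\E_\theta\Theta_k)^{q/2}
\le Ca^{1-q/2}e^{-k}\bigl(e^k\,\E_\theta\Theta_k\bigr)^{q/2}.
$$
We have $Y\le\sum_kG(e^{k+1})^2\Theta_k$ and $G(e^{k+1})^q=e^{k+1}g_{k+1}^q$.
The function $y\mapsto y^{q/2}$ is subadditive, and $q/r+q/2=1$ for the number $r$ in (\ref{seq}). Therefore
$$
\E_\theta Y^{q/2}\le Ca^{1-q/2}\sum_{k\ge0}g_{k+1}^q\bigl(e^k\,\E_\theta\Theta_k\bigr)^{q/2}
\le Ca^{1-q/2}\,\|g\|_{\ell^r}^q\,(aT)^{q/2},
$$
which is (\ref{Y}).

By (\ref{der}) and (\ref{Y}), $|\E_1F-\E_0F|\le Ca\Delta\sqrt T$.
We let $n\to\infty$ and take the supremum over~$f$.
\end{proof}

\begin{lemma}\label{lem2}
Let $0<\gamma<1$, let {\rm (G)} hold and set $\lambda=\lambda_1/2$. There is a number $M_3$, depending only on the data,
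with the following property. If $e_0,e_1\in\cD$, $\xi\in\cM_{a_0}$ and
$$
|A(x)^{-1/2}(e_1(s,x)-e_0(s,x))|\le\Delta e^{-\lambda s}G(V(x))\quad\hbox{for all } s\le t,\ x\in\R^d,
$$
then $\|\xi P^{e_1}_{0,t}-\xi P^{e_0}_{0,t}\|_W\le M_3\Delta e^{-\lambda t}$.
\end{lemma}

\begin{proof}
Set $t_j=\min\{j,t\}$ and $\xi_j=\xi P^{e_0}_{0,t_j}\in\cM_{a_0}$. Then
$$
\xi P^{e_1}_{0,t}-\xi P^{e_0}_{0,t}
=\sum_{0\le j<t}\bigl(\xi_jP^{e_1}_{t_j,t_{j+1}}-\xi_jP^{e_0}_{t_j,t_{j+1}}\bigr)P^{e_1}_{t_{j+1},t}.
$$
By Lemma~\ref{lem1} and Proposition~\ref{pr2}, the norm of the $j$th term is at most
$$
M_1e^{-2\lambda(t-j-1)}M_2a_0\Delta e^{-\lambda j}=M_1M_2a_0e^{2\lambda}\Delta e^{-\lambda t}e^{-\lambda(t-j)} .
$$
Summation over $j$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $\lambda$ and $M_3$ from Lemma~\ref{lem2} and set $\varepsilon_0=1/(2M_3)$, $M=2M_1$.
Let $\{\mu_t\}$ and $\{\sigma_t\}$ be two solutions in $\cC$.
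The fields $e_0(t,x)=b(x,\mu_t)$ and $e_1(t,x)=b(x,\sigma_t)$ belong to $\cD$.
By Proposition~\ref{pr1}, $\mu_t=\mu_0P^{e_0}_{0,t}$ and $\sigma_t=\sigma_0P^{e_1}_{0,t}$.
By (\ref{momW}), $\mu_t(W)$ and $\sigma_t(W)$ are bounded on $[0,+\infty)$. Hence
$$
S(T)=\sup_{t\le T}e^{\lambda t}\|\mu_t-\sigma_t\|_W<\infty .
$$
For any $\xi\in\cM_{a_0}$ we write
$$
\mu_t-\sigma_t=(\mu_0-\xi)P^{e_0}_{0,t}+\bigl(\xi P^{e_0}_{0,t}-\xi P^{e_1}_{0,t}\bigr)+(\xi-\sigma_0)P^{e_1}_{0,t}.
$$
To the outer terms we apply Proposition~\ref{pr2}. To the middle term we apply Lemma~\ref{lem2} with $\Delta=\varepsilon S(T)$,
which is possible by ${\rm(A_3)}$. This gives
$$
S(T)\le M_1\bigl(\|\mu_0-\xi\|_W+\|\sigma_0-\xi\|_W\bigr)+\varepsilon M_3S(T),
$$
and so
\begin{equation}\label{two}
\|\mu_t-\sigma_t\|_W\le Me^{-\lambda t}\bigl(\|\mu_0-\xi\|_W+\|\sigma_0-\xi\|_W\bigr).
\end{equation}

Let $\{\mu_t\}$ be the solution whose existence is assumed. We apply (\ref{two}) with $\sigma_t=\mu_{t+s}$ and $\xi=\delta_{x_0}$
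and obtain $\sup_{s\ge0}\|\mu_{t+s}-\mu_t\|_W\le Ce^{-\lambda t}$.
Therefore $\mu_t$ converges in $\|\cdot\|_W$ to some $\mu\in\cC$.
By ${\rm(A_3)}$, $L_{\mu_s}\varphi\to L_\mu\varphi$ uniformly as $s\to\infty$ for every $\varphi\in C_0^\infty(\R^d)$.
Letting $t\to\infty$ in the identity
$$
\mu_{t+1}(\varphi)-\mu_t(\varphi)=\int_t^{t+1}\mu_s(L_{\mu_s}\varphi)\,ds,
$$
we find that $\mu$ is stationary. By Propositions~\ref{pr1} and~\ref{pr2}, $\mu\in\cM_{a_0}$.
Now (\ref{two}) with $\sigma_t\equiv\mu$ and $\xi=\mu$ is the required estimate for an arbitrary solution in $\cC$.
It also implies that there is no other stationary solution in~$\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The sets $\cC_\alpha$ are closed in $\cP_W$. Let $\{\mu_t\}$ be a solution in $\cC$ and $m(t)=\mu_t(V)$.
On each bounded time interval Proposition~\ref{pr1} applies to the drift $b(x,\mu_t)$.
Using the Lyapunov inequality with $\alpha=m(s)$ at time $s$, we obtain from It\^o's formula and Fatou's lemma
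$$
e^{\Lambda t}m(t)\le m(0)+\int_0^te^{\Lambda s}\bigl((1-\delta)C_0+\Lambda\delta m(s)\bigr)\,ds .
$$
By Gronwall's inequality,
\begin{equation}\label{m}
m(t)\le C_0/\Lambda+\bigl(m(0)-C_0/\Lambda\bigr)e^{-(1-\delta)\Lambda t}.
\end{equation}
For $\delta=1$ this says that $m(t)\le m(0)$, which proves (ii).

Let $\delta<1$. By (\ref{m}), $\mu_t\in\cC_a$ for $t\ge t_0=((1-\delta)\Lambda)^{-1}\log m(0)$.
In particular, all stationary solutions in $\cC$ lie in $\cC_a$.
Theorem~\ref{th1}, applied to $\cC_a$, gives a unique stationary solution $\mu$ and the bound
$\|\mu_t-\mu\|_W\le Ce^{-\lambda(t-t_0)}$ for $t\ge t_0$.
For $t\le t_0$ we have $\|\mu_t-\mu\|_W\le m(t)^\gamma+a^\gamma\le Cm(0)^\gamma$.
We may assume that $\lambda\le(1-\gamma)(1-\delta)\Lambda$. Then $e^{\lambda t_0}\le m(0)^{1-\gamma}$,
and the two bounds together give~(i).
\end{proof}

\begin{remark}\rm
Suppose in addition that $|A^{1/2}\nabla V|\le c_0V$. Then ${\rm(A_1)}$ implies
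$$
L_\mu V^{1+\eta}\le(1+\eta)V^\eta\bigl(K-(\Lambda-\eta c_0^2)V\bigr),
$$
so $V^{1+\eta}$ is also a Lyapunov function for small $\eta>0$.
Applying Theorem~\ref{th1} to it, with the same weight $W$, we cover $G(v)=v^\beta$ for all $\beta\ge0$ and $\gamma>0$
with $\beta+\gamma\le1$. Thus the exceptional points of the line $\beta+\gamma=1$ are caused by rapidly growing Lyapunov functions.
\end{remark}

\begin{remark}\label{rem2}\rm
Suppose that ${\rm(A_3)}$ holds with the usual total variation norm ($\gamma=0$) and $G(v)=v^\beta$.
If $\beta<1$, then it also holds with any $\gamma\in(0,1-\beta)$, and Theorem~\ref{th1} applies with this $\gamma$.
If $\beta\ge1$, then Theorem~\ref{th3} gives a counterexample.
\end{remark}

\section{Necessity of the growth condition}

\begin{theorem}\label{th3}
Let $0\le\gamma\le1$ and suppose that {\rm (G)} fails. Let $A=I$ and $d\ge2$; if $\gamma\ge1/2$, the value $d=1$ is also allowed.
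Then there exist $V\in C^\infty(\R^d)$, $K$, $\Lambda$ and $N$ with the following property.
For every $\varepsilon>0$ there is a jointly Borel drift that satisfies ${\rm(A_1)}$--${\rm(A_3)}$ on $\cC=\cP_W$
and has two different stationary solutions in $\cM_{K/\Lambda}$.
\end{theorem}

We first reduce the theorem to a statement about linear equations.

\begin{lemma}\label{lem3}
Let $b_0$ and $h$ be locally bounded Borel vector fields on $\R^d$ such that
$$
\Delta V+\langle b_0,\nabla V\rangle\le K-\Lambda V,\quad\langle h,\nabla V\rangle\le0,\quad|h|\le G(V).
$$
For $\theta\in[0,1]$ let $\pi_\theta$ be the invariant measure for the drift $b_0+\theta h$. Suppose that
\begin{equation}\label{resp}
\sup_{0<\theta\le1}\theta^{-1}\|\pi_\theta-\pi_0\|_W=\infty .
\end{equation}
Then the conclusion of Theorem~{\rm\ref{th3}} holds in dimension $d$ and in all higher dimensions.
\end{lemma}

\begin{proof}
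Given $\varepsilon$, choose $\theta\in(0,1]$ and a Borel function $f$ with $|f|\le W$ such that
$\varepsilon(\pi_\theta(f)-\pi_0(f))\ge\theta$. Set
$$
b(x,\mu)=b_0(x)+\min\bigl\{\theta,\ \varepsilon(\mu(f)-\pi_0(f))^+\bigr\}\,h(x).
$$
Conditions ${\rm(A_1)}$--${\rm(A_3)}$ hold with $N=|b_0|+|h|$, and both $\pi_0$ and $\pi_\theta$ are stationary.
To raise the dimension, we add coordinates $y$ with drift $-y$ and replace $V$ by $V+|y|^2$.
This multiplies $\pi_\theta$ by the standard Gaussian measure and preserves all hypotheses, with new $K$ and~$\Lambda$.
\end{proof}

\begin{lemma}\label{lem4}
Let $\pi_0$ be a probability measure on $\R$, and let $W\ge1$ and $H\ge0$ be continuous functions with
$\pi_0(W)<\infty$ and $\pi_0(WH)=\infty$. Let $\pi_\theta=Z_\theta^{-1}e^{-\theta H}\pi_0$, where $Z_\theta=\pi_0(e^{-\theta H})$.
Then $\theta^{-1}\|\pi_\theta-\pi_0\|_W\to\infty$ as $\theta\to0+$.
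\end{lemma}

\begin{proof}
Suppose that along some sequence $\theta\to0+$ the integrals
$$
\int W\,\Bigl|\frac{Z_\theta^{-1}-1}{\theta}\,e^{-\theta H}-\frac{1-e^{-\theta H}}{\theta}\Bigr|\,d\pi_0
=\theta^{-1}\|\pi_\theta-\pi_0\|_W
$$
are bounded. Restricting them to a compact set of positive measure, we see that the numbers $(Z_\theta^{-1}-1)/\theta$ are bounded.
Along a subsequence they converge to some $\kappa$. By Fatou's lemma $\pi_0(W|\kappa-H|)<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
{\it Step 1. A one-dimensional diffusion.}
We choose a summable sequence $p_k\ge(k+1)^{-4/3}$, $k\ge0$, such that
\begin{equation}\label{pk}
\sum_kg_kp_k^{3/2}=\infty\ \hbox{ if } 1/2\le\gamma<1,\qquad
\sum_kg_kp_k^{1/2+\gamma}=\infty\ \hbox{ if } \gamma<1/2 .
\end{equation}
In the first case this is possible because $(g_k)$ is unbounded.
In the second case it is possible by the converse of H\"older's inequality, because $(g_k)\notin\ell^r$ and $1/r+(1/2+\gamma)=1$.
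For $\gamma=1$ we take $p_k=(k+1)^{-4/3}$. With a number $\eta\in(0,1)$, to be specified in Step~3, set
$$
\tau(s)=\sum_{k\ge0}\frac{p_k}{\cosh(\eta(s-k))} .
$$
This function is smooth, positive, bounded and integrable, and
\begin{equation}\label{tau}
|\tau'|\le\eta\tau,\qquad|\tau''|\le\eta^2\tau,\qquad\tau\ge p_k/2\ \hbox{ on } [k,k+1].
\end{equation}

Define $\phi$ on $[1,+\infty)$ by $\phi(1)=1$ and $\phi'=\tau(\phi)^{-1/2}$.
The solution is global, since $\int_1^\infty\sqrt\tau\,ds=\infty$, and it tends to $+\infty$.
We extend $\phi$ to a smooth, even, nonnegative function on $\R$ with $x\phi'(x)\ge0$.
From now on $\tau$ without an argument means $\tau(\phi(x))$.
Let $b_1$ be a smooth odd function equal to $-\phi'-(\phi''+1)/\phi'$ for $|x|\ge1$, and set
$$
\cL=\partial_x^2+b_1\partial_x,\qquad V_1=e^\phi,\qquad h_1(x)=-{\rm sign}(x)\,G(V_1(x)).
$$
For $|x|\ge1$ we have
\begin{equation}\label{Lphi}
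(\phi')^2=1/\tau,\qquad\cL\phi=-1/\tau-1,\qquad\cL V_1=-V_1 .
\end{equation}
Thus $\cL V_1\le C-V_1$ on $\R$. The invariant density $\varrho$ of $\cL$ is proportional to $\exp\int_0^xb_1\,dy$.
Since $\int_1^\infty dx/\phi'=\int_1^\infty\tau(s)\,ds<\infty$, on $[1,+\infty)$ it is comparable to $e^{-\phi}/\phi'$.
Hence for every Borel function $F\ge0$
\begin{equation}\label{rho}
\int_1^\infty F(\phi(x))\varrho(x)\,dx\ge c\int_1^\infty F(s)e^{-s}\tau(s)\,ds .
\end{equation}

{\it Step 2. The case $\gamma\ge1/2$.}
Take $d=1$, $V=V_1$, $b_0=b_1$ and $h=h_1$. Then $\pi_\theta$ is proportional to $e^{-\theta H}\varrho\,dx$, where
$H(x)=\int_0^{|x|}G(V_1)\,dy$. If $x\ge1$ and $\phi(x)=s$, then
$$
H(x)\ge\int_1^sG(e^y)\sqrt{\tau(y)}\,dy .
$$
Let $\gamma<1$. For $k\ge1$ and $s\in[k+1/2,k+1]$ the right-hand side is at least $cG(e^k)p_k^{1/2}$. By (\ref{rho}) and (\ref{pk}),
$$
\pi_0(WH)\ge c\sum_{k\ge1}e^{\gamma k}G(e^k)p_k^{1/2}e^{-k}p_k=c\sum_{k\ge1}g_kp_k^{3/2}=\infty .
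$$
If $\gamma=1$, then $H(x)\ge cs^{1/3}$ for $s\ge2$, and $\pi_0(WH)\ge c\int_2^\infty s^{1/3}s^{-4/3}\,ds=\infty$.
In both cases Lemmas~\ref{lem4} and~\ref{lem3} apply.

\vskip .05in
{\it Step 3. The case $\gamma<1/2$: the drift.}
We work on the plane with coordinates $(x,z)$. The first coordinate is the diffusion of Step~1.
The second one will retain, for a time of order one, a trace of the short excursions of the first. Set
$$
U=e^{\psi}=\sqrt{\tau V_1},\qquad \psi=\Psi(\phi),\qquad\Psi(s)=\tfrac12\bigl(s+\log\tau(s)\bigr).
$$
By (\ref{tau}), $|\Psi'-1/2|\le\eta/2$ and $|\Psi''|\le\eta^2$. Hence $x\psi'(x)\ge0$ and $U\ge U(0)>0$.
For $|x|\ge1$, by (\ref{Lphi}),
$$
\tau(\psi')^2=\Psi'(\phi)^2,\qquad \tau\cL\psi=\Psi''(\phi)-(1+\tau)\Psi'(\phi)\le\eta^2-\tfrac12(1-\eta).
$$
Since $\gamma<1/2$, we can fix $\eta$ so small that for $|x|\ge1$
\begin{equation}\label{psi}
\cL\psi+4\gamma(\psi')^2\le0,\qquad\cL U=U\bigl(\cL\psi+(\psi')^2\bigr)\le-\frac{U}{8\tau}.
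\end{equation}
Introduce the smooth functions
$$
R=\sqrt{z^2+U^2},\qquad S=R+z>0,\qquad w=z/R\in(-1,1),
$$
$$
\Gamma=\cL\psi+(\psi')^2\bigl[w(1+w)+2\gamma(1-w)\bigr].
$$
For $|x|\le1$ the function $\Gamma$ is bounded. For $|x|\ge1$ we have $|\Gamma|\le C/\tau$ and, by (\ref{psi}),
$\Gamma\le0$ whenever $z\le0$. Let $\chi$ be the indicator of $\{|x|\ge1\}$. We define
$$
b_2(x,z)=-z-\chi\,(R-z)\,\Gamma,\qquad b_0=(b_1,b_2),\qquad h=(h_1,0),
$$
and $L_0=\cL+\partial_z^2+b_2\partial_z$.

If $z\le0$, then $zb_2\le-z^2$. If $z\ge0$, then $R-z=U^2/S\le U$ and $z(R-z)\le U^2$. Therefore, everywhere,
\begin{equation}\label{b2}
zb_2\le-z^2+C_1V_1,\qquad zb_2\le-z^2+C|z|\chi U/\tau ,
\end{equation}
with some $C_1\ge1$. Put $V=4C_1V_1+z^2$. Then
$$
L_0V\le C-2C_1V_1-2z^2\le C-V/2,\qquad\langle h,\nabla V\rangle\le0,\qquad|h|\le G(V),
$$
and also $R^2\le CV$. By Lemma~\ref{lem3} it remains to prove~(\ref{resp}).

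\vskip .05in
{\it Step 4. A solution of the Poisson equation.}
Let $u=(S^{2\gamma}-1)/(2\gamma)$, with $u=\log S$ if $\gamma=0$.
Since $U^2/(2R)\le S\le2R$, we have $|u|\le CV^{1/2}$. From the equalities
$$
\partial_x\log S=\psi'(1-w),\qquad\partial_xw=-\psi'w(1-w^2),\qquad\partial_z\log S=1/R
$$
we obtain
$$
\partial_xu=S^{2\gamma}\psi'(1-w),\qquad\cL u=S^{2\gamma}(1-w)\Gamma,
$$
$$
\partial_zu=S^{2\gamma}/R,\qquad\partial_z^2u=S^{2\gamma}(2\gamma-w)/R^2 .
$$
By the choice of $b_2$, the term containing $\Gamma$ cancels for $|x|\ge1$:
$$
f:=L_0u=S^{2\gamma}\Bigl[(1-\chi)(1-w)\Gamma-w+\frac{2\gamma-w}{R^2}\Bigr].
$$
Hence $|f|\le CR^{2\gamma}\le CW$. Moreover, $\langle h,\nabla u\rangle=-|h_1\partial_xu|$.

We apply It\^o's formula to $u$ and the stationary diffusion with drift $b_0+\theta h$,
stopped at time $1$ or on leaving a large ball. By (\ref{max}), the supremum of $V^{1/2}$ along the path on $[0,1]$ is integrable.
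So we can remove the stopping, by dominated convergence in the terms with $u$ and $f$ and by monotone convergence in the term with $h$.
This gives $\pi_0(f)=0$ and $\pi_\theta(f)=\theta\,\pi_\theta(|h_1\partial_xu|)$ for $\theta>0$. Consequently,
$$
\pi_\theta(|h_1\partial_xu|)\le C\theta^{-1}\|\pi_\theta-\pi_0\|_W .
$$
Suppose that (\ref{resp}) fails. Then the left-hand side is bounded and $\pi_\theta\to\pi_0$ in variation as $\theta\to0+$.
Truncating the integrand and passing to the limit, we get
\begin{equation}\label{fin}
\pi_0(|h_1\partial_xu|)<\infty .
\end{equation}

{\it Step 5. The integral in {\rm(\ref{fin})} diverges.}
Let $(X_t,Z_t)$ be the stationary diffusion with drift $b_0$, driven by a Wiener process $(B^1,B^2)$.
The first coordinate is a function of $X_0$ and $B^1$, because $b_1$ is smooth.
It has invariant density $\varrho$, and its semigroup $\{T_t\}$ is symmetric in $L^2(\varrho\,dx)$.
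Let $\omega(z)=\sqrt{1+z^2}$. By the second inequality in (\ref{b2}),
$$
L_0\omega\le Q(x)-\omega(z),\qquad Q=2+C\chi U/\tau .
$$
By (\ref{psi}), there are positive constants $C_2$, $C_3$ such that $\widetilde U=C_2U+C_3$ satisfies
$\widetilde U-\cL\widetilde U\ge Q$. It\^o's formula and Fatou's lemma then give $\int_0^\infty e^{-t}T_tQ\,dt\le\widetilde U$.

Next we apply It\^o's formula to $e^t\omega(Z_t)$. The stochastic integral is taken with respect to $B^2$ and has a bounded integrand
on $[0,t]$, so its conditional expectation given $X_0$ and $B^1$ is zero. Thus, for every Borel function $\varphi$ with $0\le\varphi\le1$,
$$
\E\bigl[\varphi(X_t)\omega(Z_t)\bigr]\le e^{-t}\pi_0(\omega)+\int_0^te^{s-t}\,\E\bigl[\varphi(X_t)Q(X_s)\bigr]\,ds .
$$
By symmetry, $\E[\varphi(X_t)Q(X_s)]=\int\varphi\,T_{t-s}Q\,\varrho\,dx$. Letting $t\to\infty$, we obtain
$$
\int\varphi(x)\omega(z)\,d\pi_0\le\int\varphi\,\widetilde U\varrho\,dx .
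$$
This means that under $\pi_0$ the conditional expectation of $|z|$ given $x$ is at most $\widetilde U(x)\le CU(x)$.
By Chebyshev's inequality there is $C_4$ such that, for almost every $x$, the set $\{|z|\le C_4U(x)\}$
has conditional probability at least $1/2$.

On this set $S\ge cU$ and $1-w\ge c$. So for $x\ge1$ we have there
$$
|\partial_xu|\ge cU^{2\gamma}\psi'\ge c\,\tau^{\gamma-1/2}e^{\gamma\phi}.
$$
By (\ref{rho}), (\ref{tau}) and (\ref{pk}),
$$
\pi_0(|h_1\partial_xu|)\ge c\int_1^\infty G(e^s)e^{-(1-\gamma)s}\tau(s)^{1/2+\gamma}\,ds
\ge c\sum_{k\ge1}g_kp_k^{1/2+\gamma}=\infty .
$$
This contradicts (\ref{fin}), and the theorem is proved.
\end{proof}

\section{Solvability of the Cauchy problem}

Lemma~\ref{lem1} also yields existence and uniqueness, and here $\varepsilon$ need not be small.
Joint measurability of $b$ refers to the weak topology on measures.

\begin{proposition}\label{pr3}
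Let $0<\gamma<1$, let {\rm (G)} hold and let $a\ge K/\Lambda$.
Suppose that $b$ is Borel on $\R^d\times\cM_a$ and satisfies ${\rm(A_1)}$--${\rm(A_3)}$ on $\cM_a$ with some $\varepsilon$.
Then for every $\nu\in\cM_a$ problem {\rm(\ref{eq})} has exactly one solution in~$\cM_a$.
\end{proposition}

\begin{proof}
Choose $T\in(0,1]$ with $M_2a\varepsilon\sqrt T<1$.
The weakly continuous curves $\{\sigma_t\}_{t\in[0,T]}$ in $\cM_a$ form a complete space
with respect to the metric $\sup_t\|\sigma_t-\sigma_t'\|_W$.
To such a curve we assign the curve $\nu P^e_{0,t}$, where $e(t,x)=b(x,\sigma_{t\wedge T})$.
By (\ref{mom}) this mapping takes the space into itself, and by Lemma~\ref{lem1} it is a contraction.
By Proposition~\ref{pr1}, its fixed points are exactly the solutions in $\cM_a$ on $[0,T]$.
Since $T$ does not depend on $\nu$, the argument can be repeated on $[T,2T]$, and so on.
\end{proof}

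In particular, under the hypotheses of Theorem~\ref{th2} with $\cC=\cP_V$ and a jointly Borel drift,
problem (\ref{eq}) is uniquely solvable for every $\nu\in\cP_V$.
Indeed, if $a\ge\max\{\nu(V),C_0/\Lambda\}$, then $(1-\delta)C_0+\Lambda\delta a\le\Lambda a$,
and by (\ref{m}) every solution stays in $\cM_a$.
For initial measures in $\cP_W\setminus\cP_V$ we make no claim about solvability;
Theorem~\ref{th1} applies to any solution in $\cC$ that exists.

\end{document}
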